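# A short proof that the k-means semidefinite relaxation recovers stochastic balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iguchi, Mixon, Peterson and Villar proved that the Peng–Wei relaxation of $k$-means recovers $k$ clusters sampled from unit balls in $\mathbb R^m$ when the centers are more than $2+k^2/m$ apart. We give a short, direct proof that needs only separation $2+k/m$. It rests on the inequalities $(1+p)(1+q)\ge0$ for $p,q\ge-1$ and $-4\alpha\beta\le(\alpha-\beta)^2$. The only probabilistic tool is the scalar Hoeffding inequality.

## 1. Introduction

Let $k\ge2$ and $N=kn$, and partition $\{1,\dots,N\}$ into clusters $C_1,\dots,C_k$ of size $n$. Fix centers $\gamma_1,\dots,\gamma_k\in\mathbb R^m$ and put $\Delta=\min_{a\ne b}\|\gamma_a-\gamma_b\|$. The data are
$$x_i=\gamma_a+r_i\qquad(i\in C_a),$$
where the $r_i$ are independent samples from a distribution $\mathcal D$ on the closed unit ball.

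In the *stochastic ball model* [8], $\mathcal D$ is rotation invariant (for $m=1$, symmetric). Then $\mathbb E r=0$ and $\mathbb E rr^\top=\sigma^2I$, where $\sigma^2=\mathbb E\|r\|^2/m\le1/m$.

Write $D_{ij}=\|x_i-x_j\|^2$ and $\langle A,B\rangle=\sum_{i,j}A_{ij}B_{ij}$. The Peng–Wei relaxation [9] is
$$\text{minimize }\langle D,X\rangle\quad\text{subject to}\quad \operatorname{Tr}X=k,\quad X\mathbf 1=\mathbf 1,\quad X_{ij}\ge0,\quad X\succeq0. \tag{SDP}$$
The planted clustering corresponds to the feasible point $P=\frac1n\sum_a\mathbf 1_{C_a}\mathbf 1_{C_a}^\top$, which is an orthogonal projection. We say that (SDP) *recovers the clusters* if $P$ is its unique minimizer.

### Previous results

For large $n$, each of the following conditions gives recovery with high probability in the stochastic ball model.

| Source | Condition |
|---|---|
| Awasthi, Bandeira, Charikar, Krishnaswamy, Villar, Ward [1] | $\Delta>2\sqrt2\,(1+1/\sqrt m)$ |
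| Iguchi, Mixon, Peterson, Villar [6, Theorem 9] | $\Delta>2+k^2/m$ |
| Li, Li, Ling, Strohmer, Wei [7] | $\Delta>2+\sqrt{2k\sigma^2}$ |

The second line, with probability $1-e^{-\Omega(n)}$, is the main theorem of [6] and the one we reprove. The other two do not imply it. For example, when $\sigma^2=1/m$ and $m>k^3/2$, the condition of [7] is more restrictive. The exact recovery conditions for sub-Gaussian mixtures in [3, 4] grow with $\log N$, so they do not imply it either. I know of no proof of the full statement other than the original.

### What is new

**Theorem 1.** *Let $\mathcal D$ be any distribution on the unit ball with $\mathbb Er=0$ and $\mathbb Err^\top\preceq\sigma^2I$. If $\eta:=\Delta-2-k\sigma^2>0$, then (SDP) recovers the clusters with probability at least*
$$1-4km^2\exp\Big(-\frac{n\eta^2}{2(k+5)^2m^2}\Big).$$
*In particular, in the stochastic ball model it recovers them with probability $1-e^{-\Omega(n)}$ whenever $\Delta>2+k/m$, and hence whenever $\Delta>2+k^2/m$.*

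This replaces $k^2$ by $k$ and drops rotation invariance. It also improves the bound of [7] whenever that bound is below $4$. Above $4$, thresholding distances already finds the clusters.

The main contribution is the proof, which is **complete in Sections 2 and 3**. The proof in [6] characterizes the solutions of the dual program and builds a certificate from a random minimum and random normalizing constants. It then controls these through eight probabilistic lemmas, using matrix concentration and a singular value estimate. The proofs in [1, 7] also go through the dual program. Here we compare $X$ with $P$ directly, using one explicit matrix. The only random quantities to estimate are sample means and second moments.

Two ingredients have precedents. The product $(1+p)(1+q)$ is the limiting form, for a closest pair of balls, of the rank-one blocks in the certificate of [6]. Measuring a feasible $X$ by its mass between clusters is standard in primal analyses such as [3, 4].

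Section 4 is not needed for Theorem 1. It shows that the theorem is sharp in an example from [6], confirming a phase transition suspected there. It also adapts the proof to locate the recovery threshold in high dimension.

## 2. A deterministic inequality

Let $c_a$ be the centroid of cluster $a$, and let $y_i=x_i-c_a$ for $i\in C_a$. Thus $\sum_{i\in C_a}y_i=0$. For feasible $X$, define the mass between clusters by
$$t(X)=\sum_{a\ne b}\ \sum_{i\in C_a,\ j\in C_b}X_{ij}\ \ge0.$$

**Proposition 2.** *Suppose that, for all $i$ and all $a\ne b$,*
$$\|y_i\|\le1,\qquad \frac1n\sum_{j\in C_a}y_jy_j^\top\preceq\lambda I,\qquad \|c_a-c_b\|\ge d\ge2 .$$
*Then every feasible $X$ satisfies*
$$\langle D,X-P\rangle\ \ge\ d\,(d-2-k\lambda)\,t(X).$$
*If $d>2+k\lambda$, then $P$ is the unique minimizer of (SDP).*

**Proof.** Let $w_{ab}=(c_a-c_b)/\|c_a-c_b\|$ for $a\neq b$, and let $w_{aa}=0$. Define a symmetric matrix $G$ by
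$$G_{ij}=2\langle y_i,y_j\rangle-2d\,\langle y_i,w_{ab}\rangle\langle y_j,w_{ab}\rangle\qquad(i\in C_a,\ j\in C_b).$$

*Step 1: an entrywise bound.* For $i\in C_a$ and $j\in C_b$, we claim that
$$D_{ij}\ \ge\ \|y_i\|^2+\|y_j\|^2-G_{ij}+d(d-2)\,\mathbf 1_{a\ne b}. \tag{A}$$
For $a=b$ this is an equality. For $a\ne b$, put $h=\|c_a-c_b\|$, $p=\langle y_i,w_{ab}\rangle$ and $q=-\langle y_j,w_{ab}\rangle$. The left side of (A) is $\|y_i-y_j\|^2+h^2+2h(p+q)$. The right side is $\|y_i-y_j\|^2-2dpq+d(d-2)$. Their difference is
$$(h-d)(h+d+2p+2q)+2d(1+p)(1+q),$$
which is nonnegative because $h\ge d\ge2$ and $p,q\ge-1$.

*Step 2: a spectral bound.* We claim that
$$G\ \preceq\ dk\lambda\cdot n(I-P). \tag{B}$$
Given $v\in\mathbb R^N$, put $u_a=\sum_{i\in C_a}v_iy_i$. Using $-4\alpha\beta\le(\alpha-\beta)^2$ and $\|w_{ab}\|\le1$, we get
$$\begin{aligned}
v^\top Gv&=\sum_{a,b}\Big(2\langle u_a,u_b\rangle-2d\,\langle u_a,w_{ab}\rangle\langle u_b,w_{ab}\rangle\Big)\\
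&\le\sum_{a,b}\Big(2\langle u_a,u_b\rangle+\frac d2\|u_a-u_b\|^2\Big)\\
&=dk\sum_a\|u_a\|^2-(d-2)\Big\|\sum_au_a\Big\|^2\ \le\ dk\sum_a\|u_a\|^2 .
\end{aligned}$$
The $y_i$ sum to zero on each cluster, so replacing $v$ by $(I-P)v$ changes no $u_a$. The matrix with columns $(y_i)_{i\in C_a}$ has squared operator norm at most $n\lambda$. Hence
$$\sum_a\|u_a\|^2\le n\lambda\,\|(I-P)v\|^2=n\lambda\, v^\top(I-P)v, \tag{1}$$
and (B) follows.

*Step 3: summing against $X$.* A feasible $X$ has trace $k$ and its entries sum to $nk$, so
$$\langle n(I-P),X\rangle=nk-\sum_a\sum_{i,j\in C_a}X_{ij}=t(X).$$
Multiply (A) by $X_{ij}\ge0$ and sum, using that the rows and columns of $X$ sum to one. Then apply (B) and $X\succeq0$:
$$\langle D,X\rangle-2\sum_i\|y_i\|^2\ \ge\ d(d-2)\,t(X)-\langle G,X\rangle\ \ge\ \big(d(d-2)-dk\lambda\big)\,t(X).$$
This is the claimed inequality, because $\langle D,P\rangle=\frac1n\sum_a\sum_{i,j\in C_a}\|y_i-y_j\|^2=2\sum_i\|y_i\|^2$.

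Finally, if $d>2+k\lambda$, every minimizer has $t(X)=0$. It is therefore block diagonal, and $X\mathbf 1_{C_a}=\mathbf 1_{C_a}$ for every $a$. These $k$ eigenvalues equal to $1$ exhaust the trace of $X\succeq0$, so $X=P$. ∎

## 3. Proof of Theorem 1

Hoeffding's inequality [5] states that an average of $n$ independent $[-1,1]$-valued variables differs from its expectation by more than $s$ with probability at most $2e^{-ns^2/2}$.

Let $\varepsilon=\eta/(k+5)$. In each cluster, apply the inequality with $s=\varepsilon/m$ to the $m$ coordinates of $r_i$ and the $m^2$ entries of $r_ir_i^\top$. Bound the operator norm by the Frobenius norm. With probability at least $1-4km^2e^{-n\varepsilon^2/(2m^2)}$, we obtain for every $a$
$$\|\bar r_a\|\le\varepsilon,\qquad \frac1n\sum_{i\in C_a}r_ir_i^\top\preceq(\sigma^2+\varepsilon)I,\qquad\text{where }\ \bar r_a=\frac1n\sum_{i\in C_a}r_i. \tag{2}$$
Since $c_a=\gamma_a+\bar r_a$ and $y_i=r_i-\bar r_a$, this gives $\|y_i\|\le1+\varepsilon$, $\ \|c_a-c_b\|\ge\Delta-2\varepsilon$, and
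$$\frac1n\sum_{i\in C_a}y_iy_i^\top=\frac1n\sum_{i\in C_a}r_ir_i^\top-\bar r_a\bar r_a^\top\preceq(\sigma^2+\varepsilon)I .$$
Divide all the points by $1+\varepsilon$, which does not change the minimizers of (SDP). The rescaled points satisfy the bounds of Proposition 2 with
$$d=\frac{\Delta-2\varepsilon}{1+\varepsilon},\qquad\lambda=\frac{\sigma^2+\varepsilon}{(1+\varepsilon)^2}. \tag{3}$$
Moreover, $(1+\varepsilon)(d-2-k\lambda)\ge\eta-(k+4)\varepsilon>0$. So $d>2+k\lambda$, and $P$ is the unique minimizer. ∎

This completes the proof of the main theorem of [6].

## 4. Two complements

### 4.1 A case where Theorem 1 is sharp

Let $m=1$ and $k=2$, and let $\mathcal D$ be uniform on $\{\pm1\}$. On numerical evidence, the authors of [6, Section 2.3] suspected a phase transition at $\Delta=4$. Theorem 1 gives recovery for $\Delta>4$, as does [7]. Here is the converse.

**Proposition 3.** *In this example, if $2<\Delta<4$, then with probability $1-e^{-\Omega(n)}$ the matrix $P$ is not a minimizer of (SDP).*

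**Proof.** Put the centers at $\pm\delta$, where $\delta=\Delta/2<2$. Every point lies at one of the four locations $(\delta+1,\ \delta-1,\ -\delta+1,\ -\delta-1)$.

For $0<s<1$, let $\alpha=\sqrt{1+s}$ and $\beta=\sqrt{1-s}$. Let $f,g\in\mathbb R^N$ take the values $(\alpha,\beta,-\beta,-\alpha)$ and $(1,-1,-1,1)$ at these locations. Then shift and rescale each vector to have mean $0$ and mean square $1$. The matrix
$$X=\frac1N\Big(\mathbf 1\mathbf 1^\top+\big(1-\tfrac s2\big)ff^\top+\tfrac s2\,gg^\top\Big)$$
satisfies $X\succeq0$, $X\mathbf 1=\mathbf 1$ and $\operatorname{Tr}X=2$.

Suppose first that each location holds exactly a quarter of the points, so that no shift or rescaling occurs.

- If $g_ig_j=-1$, then $NX_{ij}\ge(1-\frac s2)(1-\alpha\beta)>0$.
- If $g_ig_j=1$, then $NX_{ij}\ge1+\frac s2-(1-\frac s2)(1+s)=s^2/2>0$.

So $X$ is feasible. With $x=(x_1,\dots,x_N)^\top$, we have $\langle D,X\rangle=2\|x\|^2-2x^\top Xx$, and likewise for $P$. Therefore
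$$\frac{\langle D,P-X\rangle}{2N}=\Big(1-\frac s2\Big)\Big(\frac{\alpha(\delta+1)+\beta(\delta-1)}2\Big)^2-\delta^2=s\delta\Big(1-\frac\delta2\Big)+O(s^2).$$
Fix $s$ small enough that this is positive.

The numbers $NX_{ij}$ and $\langle D,P-X\rangle/N$ are continuous functions of the four proportions, and these functions do not depend on $N$. They therefore stay positive when the proportions are close enough to $1/4$. By Hoeffding's inequality, this happens with probability $1-e^{-\Omega(n)}$. ∎

### 4.2 The threshold in high dimension

Consider the stochastic ball model, with $\sigma^2=\mathbb E\|r\|^2/m$. When the support of $\mathcal D$ reaches the unit sphere, the necessary condition of Li et al. [7, Theorem 3.3 and Corollary 4.3] rules out recovery for $\Delta<1+\sqrt{1+2\sigma^2}$ as $n\to\infty$. Truncating $G$ shows that, for fixed $k$, their bound is correct up to an error exponentially small in $m$.

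**Theorem 4.** *In the stochastic ball model, (SDP) recovers the clusters with probability $1-e^{-\Omega(n)}$ if*
$$\Delta>1+\sqrt{1+2\sigma^2}+6k\,e^{-m/64}.$$

We use one more standard fact [2, Lemma 2.2]: if $\theta$ is uniform on the unit sphere of $\mathbb R^m$ and $w$ is a unit vector, then $\Pr(\langle\theta,w\rangle\ge s)\le e^{-ms^2/2}$ for $0\le s<1$.

**Proof.** The hypothesis implies $\Delta(\Delta-2-6ke^{-m/64})>2\sigma^2$. Define $d,\lambda$ by (3) and put $\tau=e^{-m/32}+\varepsilon$. This time, choose $\varepsilon>0$ so small that $d>2$, $\tau<1$ and
$$d(d-2)>2\lambda+6kd\sqrt\tau. \tag{4}$$

For $a\ne b$, let $S_{ab}$ be the set of $i\in C_a$ for which $r_i$ has component greater than $1/4$ in the direction of $\gamma_b-\gamma_a$. Each $i\in C_a$ lies in $S_{ab}$ with probability at most $e^{-m/32}$. By Hoeffding's inequality, with probability $1-e^{-\Omega(n)}$, both (2) holds and $|S_{ab}|\le\tau n$ for all $a\ne b$. Assume this, rescale the points as in Section 3, and define $G$ as in Section 2.

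*Truncation.* For $a\ne b$, call $(i,j)\in C_a\times C_b$ *exceptional* if $i\in S_{ab}$ or $j\in S_{ba}$. Let $F$ agree with $G$ on exceptional pairs and vanish elsewhere. Let $G_0$ be the block diagonal part of $G$. A nonexceptional pair from different clusters has
$$D_{ij}\ge\Big(\frac{\Delta-1/2}{1+\varepsilon}\Big)^2\ge\Big(d-\frac12\Big)^2\ge2+d(d-2).$$
So (A) remains true with $G_0+F$ in place of $G$.

*Centering.* Since $G_{ij}=2y_i^\top(I-d\,w_{ab}w_{ab}^\top)y_j$, we have $|G_{ij}|\le2d$, and each row of each block of $G$ sums to zero. Thus each row of each block of $F$ either sums to zero or has at most $\tau n$ nonzero entries. It follows that all entries of $FP$, $PF$ and $PFP$ are at most $2d\tau$ in absolute value. Their diagonal blocks vanish. Hence
$$G'=G_0+(I-P)F(I-P)$$
satisfies (A) with $d(d-2)-6d\tau$ in place of $d(d-2)$.

*Spectral bound.* There are at most $2\tau N^2$ exceptional pairs, so the Frobenius norm of $F$ is at most $2d\sqrt{2\tau}\,N\le3kd\sqrt\tau\,n$. Also, $v^\top G_0v=2\sum_a\|u_a\|^2$. By (1),
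$$G'\preceq\big(2\lambda+3kd\sqrt\tau\big)\cdot n(I-P).$$

Step 3 of Section 2, applied to $G'$, now gives
$$\langle D,X-P\rangle\ge\big(d(d-2)-6d\tau-2\lambda-3kd\sqrt\tau\big)\,t(X)$$
for every feasible $X$. The coefficient is positive by (4), since $6\tau\le3k\sqrt\tau$. As before, $P$ is the unique minimizer. ∎
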